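\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsubsection}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\D}{\mathrm D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
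\newcommand{\fj}{\mathfrak j}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Shv}{\mathrm{Shv}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The six operations with arbitrary torsion coefficients]{The six
operations for sheaves on Artin stacks: arbitrary torsion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which morphisms locally of finite type between quasi-separated
Artin stacks admit a direct image with compact supports, for a torsion ring of
coefficients whose characteristic need not be invertible. The condition is
that, for each prime $p$ dividing this characteristic, no automorphism of order
$p$ specializes to the identity. For these morphisms we construct the six
operations, with base change and the K\"unneth formula, and prove a
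constructibility theorem. For all others we show that no such direct image
exists.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $\Lambda$ of characteristic $n>0$. There is no base
scheme, and $n$ is not assumed to be invertible. For a quasi-separated Artin
stack $\X$, let $\D(\X)$ be the unbounded derived category of lisse-\'etale
$\Lambda$-modules with cartesian cohomology sheaves. When $\Lambda$ is
noetherian, $\D_c^-(\X)$ is the subcategory of complexes which have
constructible cohomology and are locally bounded above.

Laszlo and Olsson \cite{LO} constructed the six operations on constructible
complexes, with base change and the K\"unneth formula. They work over a regular
base of dimension $\leq 1$ on which $n$ is invertible, with $\Lambda$ Gorenstein
artinian and under a hypothesis on cohomological dimension. Liu and Zheng
\cite{LZ} removed all these restrictions but one. Their functors
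\[
f_!:\D(\X)\to\D(\Y),\qquad f^!:\D(\Y)\to\D(\X)
\]
are defined if $n$ is invertible, or if the stacks are Deligne--Mumford. For
schemes, on the other hand, $f_!$ has been available for all torsion
coefficients since \cite[XVII]{SGA4}. The difficulty for stacks is that the
known constructions rest on Poincar\'e duality for a smooth presentation, which
fails for $p$-torsion sheaves in characteristic $p$. In this paper we find the
exact condition that replaces the invertibility of $n$.

\begin{definition}\label{def-small}
Let $f:\X\to\Y$ be locally of finite type and let $p$ be a prime. Let $I_f$ be
the relative inertia and $I_f[p]\to I_f$ the locus $\gamma^p=1$. We say that $f$
\emph{has no small $p$-torsion} if the unit section $\X\to I_f[p]$ is a
surjective closed immersion onto an open substack.
\end{definition}

Equivalently, no automorphism of order $p$, relative to $\Y$, of a point of $\X$
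with values in a valuation ring becomes trivial over the residue field
(\ref{valuative}). This is automatic if $p$ is invertible or if $f$ is
Deligne--Mumford.

\begin{theorem}\label{main}
Let $\mathcal E$ be the class of morphisms locally of finite type between
quasi-separated Artin stacks which have no small $p$-torsion for any prime $p$
dividing $n$.
\begin{enumerate}
\item[(i)] The class $\mathcal E$ is stable under composition, base change and
diagonals. The six-functor formalism of algebraic spaces extends to
$\X\mapsto\D(\X)$, with $f_!$ and $f^!$ defined for all $f\in\mathcal E$. In
particular the base change, projection and K\"unneth formulas hold.
\item[(ii)] If $\Lambda$ is noetherian and $f\in\mathcal E$ is of finite
presentation, then $f_!$ maps $\D_c^-(\X)$ to $\D_c^-(\Y)$.
\item[(iii)] If $f$ is locally of finite type and $f\notin\mathcal E$, then no
functors $f_!$ for $f$ and its base changes are compatible with base change and
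composition. This holds both for left adjoints on $\D$ and, when $\Lambda$ is
noetherian, for triangulated functors on $\D_c^-$; see \ref{obstruction}.
\end{enumerate}
\end{theorem}

For example, take $\Lambda=\FF_p$. In characteristic $p$ the theorem provides
cohomology with compact supports for $\Gm$-gerbes, for stacks with separated
diagonal and linearly reductive stabilizers, and for quotients by semi-abelian
varieties. It excludes $B\Ga$ and $B\mathrm{GL}_2$. The condition cannot be
checked on fibres. It fails for $B\mu_p$ over $\ZZ_p$, and for the classifying
stack of a family of elliptic curves which is ordinary at the generic point and
supersingular at the closed point.

The main step is a descent theorem (\ref{descent}): on a stack without small
$p$-torsion, the functors $g^!$ satisfy descent along a smooth presentation.
Given this, (i) follows from the extension theorem of Heyer and Mann \cite{HM},
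which builds on \cite{LZ} and on Scholze's lectures \cite{Sch}. In place of
Poincar\'e duality we use a criterion which asks only for a trace map or for a
nilpotence property (\ref{criterion}). We verify it for gerbes by studying group
schemes over a trait. We then shrink the stabilizers by blowing up fixed loci
and passing to $\Gm$-torsors. This last step is modelled on the reduction of
stabilizers of Kirwan \cite{Ki} and of Edidin and Rydh \cite{ER}, although we
have no local quotient presentation at our disposal.

\begin{remark}
When $n$ is invertible, or the stacks are Deligne--Mumford, parts (i) and (ii)
are essentially contained in \cite{LZ}. That paper also allows higher stacks and
stacks which are not quasi-separated, and we do not treat these. When $n$ is not
invertible, $f_*$, $f^!$ and $\mathcal Hom$ do not preserve constructibility,
already on the affine line. So (ii) has no analogue for them.
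\end{remark}

\subsection{Conventions}

Stacks are algebraic. Stacks and algebraic spaces are quasi-separated, but
diagonals need not be separated, so the stacks of \cite{LMB,LO} are included.
``Representable'' means representable by algebraic spaces. Functors are derived,
derived categories are stable $\infty$-categories, and cardinalities are bounded
in the usual way. We write $G_x$ for the stabilizer of a geometric point over
$x$. For a group $H$ over a base, $H^0$ is the union of the identity components
of the fibres.

A \emph{trait} is a complete discrete valuation ring $V$ with algebraically
closed residue field $k$. Its points are $s$ and $\eta$, and $\bar V$ is its
integral closure in an algebraic closure of its fraction field. Every
specialization in a noetherian stack is realized by a trait.

The ring $\Lambda$ is a finite product of rings of prime power characteristic,
and the theorem can be proved one factor at a time. \emph{From now on $n=p^a$.}

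\section{Homological algebra}

\subsection{The extension theorem}

A six-functor formalism is a lax symmetric monoidal functor from a category of
correspondences to the category $\mathrm{Pr}^L$ of presentable
$\infty$-categories. By \cite{LZ}, $T\mapsto\D(T_{\text{\'et}},\Lambda)$ is such
a formalism on algebraic spaces, with $f_!$ defined for $f$ locally of finite
type, and it satisfies \'etale descent. Let $\Shv$ be the $\infty$-category of
\'etale sheaves of homotopy types on algebraic spaces. For $X\in\Shv$ put
$\D(X)=\lim_{T\to X}\D(T)$. For a stack this is the category of the introduction
\cite{LZ}. It has a $t$-structure for which pullbacks are exact, and geometric
stalks form a conservative family. We use the following result of Heyer and Mann
\cite[Theorem 3.4.11]{HM}.

\begin{theorem}\label{HM}
The formalism extends to $\Shv$, with $f_!$ defined for a class $E$ of morphisms
which is stable under composition, base change and diagonals and has the
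following properties.
\begin{enumerate}
\item[(a)] If all base changes of $f$ to algebraic spaces lie in $E$, then
$f\in E$. In particular $E$ contains the representable morphisms locally of
finite type.
\item[(b)] If $g\in E$ is a universal $!$-cover and $fg\in E$, then $f\in E$.
\end{enumerate}
\end{theorem}

Here $g:U\to X$, with \v Cech nerve $U_\bullet$, is a \emph{universal $!$-cover}
if for every $X'\to X$ in $\Shv$ the functor
\[
\colim_{[m]}\D(U_m\times_XX')\longrightarrow\D(X')
\]
is an equivalence. The colimit is taken in $\mathrm{Pr}^L$ along the
$!$-direct images, so it is also the limit along the $!$-inverse images. We say
\emph{$!$-cover} for a universal $!$-cover which is representable and locally of
finite type. The $!$-covers are stable under base change. The usual bisimplicial
argument shows that they are stable under composition, and that $g$ is a
$!$-cover if some composite $gg'$ is one.

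\subsection{A criterion for descent}

The next statement generalizes the familiar criteria for cohomologically smooth
and for descendable maps (\cite[4.7.1, 4.7.4]{HM}, the latter after Mathew
\cite{Ma}). It requires no dualizability. A morphism $\phi:N\to\Lambda$ is called
\emph{nilpotent} if $\phi^{\otimes m}=0$ for some $m$.

\begin{proposition}\label{criterion}
Let $g:U\to X$ be representable and locally of finite type, let $K\in\D(U)$, and
put $Q=g_!K$. Then $g$ is a $!$-cover in each of the following cases.
\begin{enumerate}
\item[(a)] There is a morphism $\tau:Q\to\Lambda$ which is surjective on
$\mathcal H^0$.
\item[(b)] There is a morphism $\upsilon:\Lambda\to Q$ whose fibre
$\phi:N\to\Lambda$ is nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses survive base change, so we may take $X'=X$. For $T\to X$ in $E$
consider
\[
\Psi_T:\colim_{[m]}\D(U_m\times_XT)\to\D(T),
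\]
and put $\Psi=\Psi_X$. The \v Cech nerve splits over $U$, so $\Psi_U$ is an
equivalence. The external products $\D(T)\times\D(T')\to\D(T\times_XT')$ are
natural for $!$-direct images in both variables. Hence $\Psi$ is
$\D(X)$-linear, and $K\boxtimes-$ and $g_!$ define morphisms
$\Psi\to\Psi_U\to\Psi$ in the category of arrows of $\mathrm{Pr}^L$, with
composite $Q\otimes-$.

For objects $b,c$ in the source of $\Psi$, let $\Theta(b,c)$ be the fibre of the
map of spectra $\Hom(b,c)\to\Hom(\Psi b,\Psi c)$. It is exact in both variables
and takes colimits in $b$ to limits. The map
\[
Q\otimes-:\Theta(b,c)\to\Theta(Q\otimes b,Q\otimes c)
\]
is null, since it factors through the corresponding fibre for $\Psi_U$.

In case (a), composing this map with $\tau\otimes c$ shows, by naturality, that
$\tau^*:\Theta(b,c)\to\Theta(Q\otimes b,c)$ is null. Let $C$ be the cone of
$\tau$. Then $\Theta(C\otimes b,c)\to\Theta(b,c)$ is surjective on homotopy
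groups, for every $b$. The map $\Lambda\to C$ is zero on each geometric stalk, so
\begin{equation}\label{telescope}
\colim\,(\Lambda\to C\to C^{\otimes2}\to\cdots)=0 .
\end{equation}
Thus the tower $\Theta(C^{\otimes m}\otimes b,c)$ has limit zero and its
transition maps are surjective on homotopy groups. The Milnor sequence gives
$\Theta(b,c)=0$.

In case (b), composing with $\upsilon\otimes b$ shows that
$\upsilon_*:\Theta(b,c)\to\Theta(b,Q\otimes c)$ is null. So
$\Theta(b,N^{\otimes m}\otimes c)\to\Theta(b,c)$ is surjective on homotopy groups
for all $m$. It is zero for large $m$, and again $\Theta=0$.

So $\Psi$ is fully faithful, and its image is a localizing subcategory. The image
contains $Q\otimes M=g_!(K\otimes g^*M)$ for all $M$. In case (a) it therefore
contains the fibres of $M\to C^{\otimes m}\otimes M$, whose colimit is $M$. In
case (b) it contains the cones of $N^{\otimes m}\otimes M\to M$, and $M$ is a
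retract of one of these.
\end{proof}

\begin{lemma}\label{covers}
A representable morphism of stacks $g:U\to\X$ is a $!$-cover in each of the
following cases.
\begin{enumerate}
\item[(i)] $g$ is \'etale and surjective.
\item[(ii)] $g$ is smooth and surjective, and $p$ is invertible on $\X$.
\item[(iii)] $g$ is a finite universal homeomorphism.
\item[(iv)] $\X$ is noetherian, and $g$ is proper and has a section over each
stratum of a finite stratification.
\item[(v)] $\X$ is noetherian, and $g$ is a $\Gm$-torsor which is trivial over
$\X[1/p]$.
\item[(vi)] $g$ is finite and surjective, $\X$ is of finite type over
$\ZZ[\zeta_\ell]$ for an odd prime $\ell$, and all stabilizers of $\X$ are
infinitesimal.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (i) and (ii) apply \ref{criterion}(a) to the trace map
$g_!\Lambda\to\Lambda$, respectively $g_!\Lambda(d)[2d]\to\Lambda$. In case (iii)
we have $g_!\Lambda=\Lambda$.

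For the other cases, note that nilpotence can be checked on a finite
stratification. Indeed, let $i$ and $j$ be complementary closed and open
immersions, and suppose $i^*\phi=0$ and $j^*\phi'=0$. Then $\phi$ factors through
$j_!\Lambda$ and $\phi'\otimes j_!\Lambda=0$, so $\phi\otimes\phi'=0$.

In case (iv) the unit $\Lambda\to g_!\Lambda$ is split injective on each stratum,
so \ref{criterion}(b) applies.

In case (v) let $\pi:L\to\X$ be the associated line bundle. Restriction to the
zero section gives a triangle
$\pi_!\Lambda\xrightarrow{\phi}\Lambda\to g_!\Lambda[1]$. In characteristic $p$
we have $\pi_!\Lambda=0$, because the affine line has no $p$-torsion cohomology
with compact supports. Over $\X[1/p]$ the map $\phi$ is the Euler class of a
trivial bundle, hence zero.

In case (vi) let $\phi$ be the fibre of the unit $\Lambda\to g_!\Lambda$. By
noetherian induction we may assume that $\X$ is integral and shrink it. We may
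then assume that it is a gerbe over an affine scheme $S$ \cite[Tag 06RC]{St},
that $p$ is zero or invertible on $S$, and that $L=g_!\Lambda/\Lambda$ is locally
free of finite rank. \'Etale locally on $S$ the gerbe has a section, and such a
section is a finite universal homeomorphism. Hence $\D(\X)=\D(S)$. Now
$\phi^{\otimes m}$ lies in $H^m(S,(L^\vee)^{\otimes m})$. This group vanishes for
large $m$, since $S$ has finite $p$-cohomological dimension
\cite[X, 5.1 and 6.2]{SGA4}.
\end{proof}

\subsection{Good stacks}

\begin{definition}
A stack is \emph{good} if it admits a $!$-cover by an algebraic space. It is
\emph{good at a point} if some open neighbourhood of the point is good.
\end{definition}

A stack which is representable over a good stack is good. So is the target of a
$!$-cover with good source, and so is a disjoint union of good stacks. By
\ref{covers}(i), every stack therefore has a largest good open substack, whose
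formation commutes with representable \'etale morphisms. By \ref{covers}(ii) this
open substack contains $\X[1/p]$.

\begin{lemma}\label{presentation}
Every smooth presentation $U\to\X$ of a good stack is a $!$-cover.
\end{lemma}

\begin{proof}
Let $U'\to\X$ be a $!$-cover by an algebraic space. The morphism
$U\times_\X U'\to U'$ has a section over an \'etale covering, so it is a
$!$-cover. Hence so is $U\times_\X U'\to\X$, which factors through $U$.
\end{proof}

\section{Small torsion}

\subsection{Elementary properties}

Call a section \emph{isolated} if it is a surjective closed immersion onto an
open substack. A stack $\X$, or a group $H$ over a base, has no small $p$-torsion
if the unit section of $I_\X[p]$, or of $H[p]$, is isolated. For a group $G$ over
a valuation ring $V$ with residue field $k$, put
\[
G_1(V)=\ker\bigl(G(V)\to G(k)\bigr).
\]

\begin{lemma}\label{valuative}
Let $e:S\to Y$ be a section of a representable morphism locally of finite type.
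Then $e$ is isolated if and only if the following holds for all valuation rings
$V$ with algebraically closed fraction field: a morphism $\Spec V\to Y$ factors
through $e$ as soon as its closed point does. If $S$ is locally noetherian, it
suffices to test the rings $\bar V$ attached to traits.

In particular, $f$ has no small $p$-torsion if and only if, for all such $V$ and
all $\xi\in\X(V)$, the group $\Aut_f(\xi)_1(V)$ has no element of order $p$.
\end{lemma}

\begin{proof}
The condition is necessary because $V$ is local and reduced. Conversely, pull $e$
back to an affine chart of $Y$, where it becomes a finitely presented
monomorphism. The condition says that its constructible image is stable under
generization, hence open, and that it is proper over this image. A proper
monomorphism is a closed immersion.
\end{proof}

\begin{lemma}\label{elementary}
\begin{enumerate}
\item[(i)] If $p$ is invertible on $\X$, or if $I_f\to\X$ is unramified, then $f$
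has no small $p$-torsion.
\item[(ii)] Morphisms without small $p$-torsion are stable under base change and
composition.
\item[(iii)] A quasi-compact stack without small $p$-torsion is affine over a
stack of finite type over $\ZZ$ without small $p$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $e^*\Omega_{I_f[p]/\X}=e^*\Omega_{I_f/\X}\otimes\ZZ/p=0$. So $I_f[p]$
is unramified along $e$, and $e$ is an open immersion.

(ii) Base change is clear. For composition use \ref{valuative} and the exact
sequence $1\to\Aut_f\to\Aut_{gf}\to\Aut_g$.

(iii) By Rydh's approximation theorem \cite[Theorem A and Corollary C]{Ry3},
$\X$ is a cofiltered limit of stacks $\X_\lambda$ of finite type over $\ZZ$, with
affine transition maps. Then $I_\X[p]=\lim I_{\X_\lambda}[p]$. The unit sections
are base changes of one another, because the transition maps are representable.
Quasi-compact open substacks and finitely presented surjective closed immersions
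descend to a finite level \cite[Appendix B]{Ry1}.
\end{proof}

\subsection{Groups over a trait}

\begin{proposition}\label{trait}
Let $V$ be a trait of residue characteristic $p$. Let $H$ be a flat group
algebraic space of finite type over $V$ without small $p$-torsion.
\begin{enumerate}
\item[(i)] If $H$ is quasi-finite, then $H_1(\bar V)$ is trivial.
\item[(ii)] If $H$ is separated, then $H_1(\bar V)$ is a $\QQ$-vector space and
$H^0$ is open. After a finite extension of $V$, there is a homomorphism
$A\to H^0$ from a semi-abelian scheme which is a finite universal homeomorphism.
\item[(iii)] If $H$ is separated and $V$ has characteristic $0$, then $H$ is
quasi-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $H_1(\bar V)$ is torsion free, by the hypothesis and by
\ref{elementary}(i) for the other primes. Its elements lift uniquely to an affine
\'etale chart of $H$, through a chosen point over the unit of $H_s$. If $H$ is
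quasi-finite there are therefore finitely many of them, which proves (i).

Suppose that $H$ is separated. It is then a scheme \cite[4.B]{An}. By a theorem
of Raynaud \cite[Corollary A.4]{PY}, after a finite extension of $V$ the
normalization $\tilde H$ of $H_\red$ is a smooth group scheme, and
$\nu:\tilde H\to H$ is a finite surjective homomorphism. It is bijective on
$\bar V$-points. Put $A=\tilde H^0$, of relative dimension $d$. A subgroup $\Ga$
in a geometric fibre of characteristic $p$ would give a curve in $H[p]$ through
the unit. By Chevalley's structure theorem, the fibres of $A$ of characteristic
$p$ are therefore semi-abelian.

Suppose that $V$ has characteristic $0$ and that $d>0$. At the unit of $A_s$, the
subscheme $A[p]$ is defined by $d$ equations and has finite fibre. Its local
scheme at this point is thus finite and flat over $V$. Its rank is $>1$, since
the $p$th power map kills the tangent space of $A_s$. The unit is a reduced point
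of its generic fibre. So it has another $\bar V$-point, which is an element of
order $p$ in $H_1(\bar V)$. This contradiction proves (iii).

Hence $A$ is always semi-abelian. Multiplication by any $m\geq1$ on $A$ is flat,
so $A_1(\bar V)$ is divisible. Being torsion free, it is a $\QQ$-vector space.
Since $\tilde H$ is smooth, there is an exact sequence
\[
1\to A_1(\bar V)\to H_1(\bar V)\to(\ker\nu)(k)\to1 .
\]
An extension of a finite group by a $\QQ$-vector space splits. The middle group
is torsion free, so $(\ker\nu)(k)=1$. Thus $\nu$ is a universal homeomorphism,
and (ii) follows.
\end{proof}

\subsection{Cohomology of semi-abelian schemes}\label{semiab}

Let $G$ be a semi-abelian variety of dimension $d$ over an algebraically closed
field $k$ of characteristic $p$. Let $q:G\to B$ be its abelian quotient. Write
$t$ for the toric rank of $G$ and $\rho$ for the $p$-rank of $B$, and put
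$r(G)=t+\rho$. The group $G[p]^0$ has order $p^{2d-r(G)}$.

We have $q_!\ZZ/p^a=\ZZ/p^a[-t]$. Artin--Schreier theory and the formula
$H^*(B,\cO)=\bigwedge^*H^1(B,\cO)$ give
$H^*(B,\FF_p)=\bigwedge^*H^1(B,\FF_p)$, where $H^1(B,\FF_p)$ has dimension
$\rho$. All these classes lift to $\ZZ/p^a$, because those of degree one do. So
$H^i_c(G,\ZZ/p^a)$ vanishes for $i>r(G)$, and for $i=r(G)$ it is free of rank one
with reduction $H_c^{i}(G,\FF_p)$.

\begin{proposition}\label{specialization}
Let $A$ be a semi-abelian scheme without small $p$-torsion over a trait $V$ of
characteristic $p$. Then $r(A_s)=r(A_{\bar\eta})$. If $r$ is this integer, the
specialization map $H^r_c(A_s,\ZZ/p^a)\to H^r_c(A_{\bar\eta},\ZZ/p^a)$ is
bijective.
\end{proposition}

\begin{proof}
Put $r=r(A_s)$. Let $\mathcal A$ be the $p$-divisible group of the formal group
of $A$. It has dimension $d$ and height $2d-r$. The finite flat group
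$C=\mathcal A[p]$ is open in $A[p]$, and $C_{\bar\eta}$ is connected by
hypothesis. Comparing orders gives $r(A_{\bar\eta})=r$. Moreover $A\to A'=A/C$ is
a universal homeomorphism. It is therefore enough to show that the specialization
map for $A'$, with coefficients $\FF_p$, is not zero. We do this by pairing with
a coherent class.

Let $B$ be the abelian quotient of $A_s$. That of $A'_s$ is
$q:A_s'\to B'=B/B[p]^0$. By Cartier duality,
$\Hom(C,\Ga)=\Lie(\mathcal A^\vee)$. This module is free of rank $d-r$ and its
formation commutes with base change \cite{Ta}. Pushing out the torsor $A\to A'$
gives a map $\Hom(C,\Ga)\to H^1(A',\cO)$. On the special fibre this map is the
composite
\[
\Hom(C_s,\Ga)=\Hom(B[p]^0,\Ga)\xrightarrow{\ \delta\ }H^1(B',\cO)
\xrightarrow{\ q^*\ }H^1(A'_s,\cO).
\]
The map $\delta$ is injective because $\Hom(B,\Ga)=0$, and Frobenius is nilpotent
on its image. Since $d-r=\dim B'-\rho$, this image is a complement to
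$H^1(B',\FF_p)\otimes k$. Taking the product of a basis, we obtain
$\xi\in H^{d-r}(A',\cO)$ with $\xi_s=q^*\xi_0$, where the product of $\xi_0$ with
a generator of $H^\rho(B',\FF_p)$ is nonzero in $H^{\dim B'}(B',\cO)$.

Let $Y$ be smooth, separated, and of finite type and relative dimension $d$ over
a ring $R$ which is $V$ or a field. Choose a flat compactification
$j:Y\to\bar Y$ with relative dualizing complex $\omega^\bullet$. Regarding
coherent sheaves as \'etale sheaves, we get a map
\[
\textstyle\int:H^d_c(Y,\Omega^d_{Y/R})=H^0(\bar Y,j_!j^*\omega^\bullet)
\to H^0(\bar Y,\omega^\bullet)\xrightarrow{\mathrm{Tr}}R .
\]
It is independent of $\bar Y$ by transitivity of the trace. It commutes with base
change in $R$, by the base change theorems of Grothendieck duality for flat
proper and for smooth morphisms (\cite[\S4.4]{Li}, \cite{Co}).

Let $\omega_0$ be an invariant generator of $\Omega^d_{A'/V}$, and let $c$
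generate $H^r_c(A',\FF_p)=H^r_c(A'_s,\FF_p)$. Consider
$\lambda=\int c\cup\xi\omega_0\in V$. We compute its image in $k$ on the
$(\mathbf P^1)^t$-bundle $\bar q:\bar G\to B'$ compactifying $A'_s$, with
boundary $\partial$. The form $\omega_0$ identifies $\cO(-\partial)$ with
$\Omega^d_{\bar G}$. The inclusion $j_!\FF_p\to\cO(-\partial)$ induces, under
$\bar q_*$, the natural map $\FF_p[-t]\to\cO_{B'}[-t]$. So the image of
$c\cup\xi_s$ in $H^d(\bar G,\cO(-\partial))=H^{\dim B'}(B',\cO)$ is the nonzero
product above. The trace is bijective on this group, so $\lambda$ is a unit.
Hence $c_{\bar\eta}\neq0$.
\end{proof}

\section{The descent theorem}

\begin{theorem}\label{descent}
Every stack without small $p$-torsion is good.
\end{theorem}

Goodness is local and passes to representable stacks. By \ref{elementary}(iii) we
may therefore assume, as we do in this section, that \emph{all stacks are of
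finite type over $\ZZ$}.

\subsection{Gerbes}

A \emph{connective trace} on $\X$ consists of a morphism of finite type
$g:U\to\X$ from an affine scheme, a complex $K$ on $U$ which is locally a shift of
$\Lambda$ and satisfies $g_!K\in\D^{\leq0}$, and a surjection
$\mathcal H^0(g_!K)\to\Lambda$. By \ref{criterion}(a), $g$ is then a $!$-cover.
Composing with the trace of a representable \'etale surjection $\X\to\X'$ of
finite type gives a connective trace on $\X'$.

\begin{proposition}\label{gerbe}
Let $H$ be a flat group algebraic space of finite type, without small
$p$-torsion, over an affine scheme $S$.
\begin{enumerate}
\item[(i)] If $H$ is separated and $p=0$ on $S$, then $BH$ has a connective
trace.
\item[(ii)] If $H$ is separated or quasi-finite, then $BH$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The subset $H^0$ is constructible. It is stable under generization by
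\ref{trait}(ii), so it is an open subgroup. The quotient $H/H^0$ is flat with
open diagonal, hence \'etale. So $BH^0\to BH$ is an \'etale surjection, and we may
assume that $H=H^0$ and that $S$ is connected.

Let $\pi:H\to S$ be the projection. The sheaves $R^i\pi_!\ZZ/p^a$ are
constructible. By \ref{trait}(ii) and \ref{specialization}, there is an integer
$r$ such that they vanish for $i>r$, and such that for $i=r$ the stalks are free
of rank one and all specialization maps are bijective. So $R^r\pi_!\ZZ/p^a$ is
invertible. Extending scalars, the same holds for $\Lambda$. For $g:S\to BH$ we
have $g^*g_!\Lambda=\pi_!\Lambda$. Thus $L=R^rg_!\Lambda$ is invertible, and we
take $K=g^*L^{-1}[r]$.

(ii) By \ref{covers}(iv) we may assume that $S$ is integral. If $H$ is separated
and not quasi-finite, then $p$ is zero or invertible on $S$ by \ref{trait}(iii),
and we are done.

Let $H$ be quasi-finite. As in the proof of \ref{trait}(i), the orders of the
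groups $H_1(\bar V)$ are bounded independently of the trait. Since $BH[1/p]$ is
good, we may invert all primes other than $p$ up to this bound. Then
$H_1(\bar V)$ has no element of order equal to the residue characteristic, so it
is trivial. By \ref{valuative} the unit section of $H$ is isolated. Hence $H^0$
is open, $S\to BH^0$ is a finite universal homeomorphism, and $BH^0\to BH$ is an
\'etale surjection. Apply \ref{covers}(i) and (iii).
\end{proof}

A flat closed subgroup $H\subset I_\X$ can be divided out. There is a stack
$\X/\!\!/H$ and a gerbe $\X\to\X/\!\!/H$ which replaces each automorphism group
$G$ by $G/H$ \cite[Theorem A.1]{AOV}. Since $H$ is closed, $\X/\!\!/H$ has
separated diagonal.

\begin{corollary}\label{rigid}
Suppose that $\X$ has no small $p$-torsion and that $H$ is separated or
quasi-finite over $\X$. Then $\X/\!\!/H$ has no small $p$-torsion. If it is good
at a point, then $\X$ is good at the corresponding point.
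\end{corollary}

\begin{proof}
Let $V$ be a trait of residue characteristic $p$. A $\bar V$-point of
$\X/\!\!/H$ lifts to $\X$; let $G$ be the automorphism group of a lift. Since
$G\to G/H$ is flat, the sequence
\[
1\to H_1(\bar V)\to G_1(\bar V)\to(G/H)_1(\bar V)\to1
\]
is exact. The kernel is a $\QQ$-vector space by \ref{trait}. So an element of
order $p$ on the right would lift to an element of order $p$, which is
impossible.

Now suppose that $\X/\!\!/H$ is good. An affine smooth presentation $S\to\X$ is
also a smooth presentation of $\X/\!\!/H$, hence a $!$-cover of it by
\ref{presentation}. Its base change to $\X$ is a $!$-cover $BH_S\to\X$, and
$BH_S$ is good by \ref{gerbe}.
\end{proof}

\subsection{Flattening and localization}

We need flattening over a stack only \'etale locally, where it follows quickly
from a theorem of Rydh. If $U\to\X$ is an affine smooth presentation, then
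$\pi_0(U/\X)\to\X$ is a representable \'etale surjection of finite type, and
$U\to\pi_0(U/\X)$ is smooth with geometrically connected fibres \cite[6.8]{LMB}.
So the hypothesis of the next lemma holds on an \'etale covering.

\begin{lemma}\label{flatten}
Let $\X$ be reduced, with an affine smooth presentation $U\to\X$ whose fibres are
geometrically connected. Let $Y\to\X$ be representable, of finite type, and flat
over a dense open substack $\X^\circ$. There is a blow-up $\X'\to\X$ with nowhere
dense centre such that the schematic closure in $Y\times_\X\X'$ of the preimage
of $\X^\circ$ is flat over $\X'$.
\end{lemma}

\begin{proof}
By Raynaud--Gruson \cite[I.5.7.9]{RG} there is an ideal $\fb\subset\cO_U$,
trivial over $\X^\circ$, whose blow-up flattens $Y_U$. By
\cite[Theorem 6.3]{Ry2} there is a smallest ideal $\fc\subset\cO_\X$ with
$\fb\subset\fc\cO_U$, and its formation commutes with base change. Call it the
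content of $\fb$. It is trivial over $\X^\circ$.

Let $\X'$ be the blow-up of $\fc$ and put $U'=U\times_\X\X'$. Then
$\fb\cO_{U'}=\fc\fb'$ for an ideal $\fb'$ whose content is the unit ideal. So
$\fb'$ does not vanish identically on any fibre of $U'\to\X'$, and the open set
$U''$ where it is trivial is still a presentation of $\X'$. On $U''$ the ideal
$\fb$ is invertible, so $U''\to U$ factors through the blow-up of $\fb$. Pulling
back the strict transform gives a closed subspace of $Y_{U''}$ which is flat over
$U''$ and equals $Y_{U''}$ over $\X^\circ$. By flatness it is the schematic
closure of its part over $\X^\circ$. Schematic closure commutes with the smooth
base change $U''\to\X'$, and the lemma follows.
\end{proof}

The following device goes back to Keel and Mori \cite{KM}.

\begin{lemma}\label{localize}
Let $h:M\to\X$ be representable, separated and quasi-finite. Let $m$ be a
geometric point of $M$ over a geometric point $x$. There are a representable
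\'etale morphism of finite type $\X'\to\X$, a lift $x'$ of $x$, and an open
substack of $M\times_\X\X'$ which is finite over $\X'$ and has $m$ as its only
point over $x'$.
\end{lemma}

\begin{proof}
The sheaf $h_!(\ZZ/2)$ is constructible and commutes with base change. So it is
represented by a morphism $\X'\to\X$ as in the statement. Its sections over
$T\to\X$ are the open and closed subspaces of $M_T$ which are finite over $T$.
Take the universal such subspace, and let $x'$ correspond to $\{m\}$.
\end{proof}

\subsection{Finite stabilizers}

\begin{proposition}\label{finite}
Let $\X$ have separated diagonal and no small $p$-torsion. Let $x$ be a point of
characteristic $p$ with finite stabilizer. Then $\X$ is good at $x$.
\end{proposition}

\begin{proof}
Localizing, we may assume that all stabilizers are finite and that $\X$ lies over
$\ZZ[\zeta_\ell]$ for an odd prime $\ell\neq p$. Choose a quasi-finite flat
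surjection $U\to\X$ from an affine scheme \cite[Tag 06MF]{St}. It is separated.
By \ref{localize} we find $(\X',x')$ and an open subspace
$W\subset U\times_\X\X'$ which is finite and flat over $\X'$, with a single
geometric point over $x'$. Shrinking $\X'$, we may assume that $W\to\X'$ is
surjective. By \ref{covers}(vi) it is enough to show that the stabilizers of
$\X'$ near $x'$ are infinitesimal. This condition is constructible, so it
suffices to check it at the generizations of $x'$.

Let $V$ be a trait, let $\xi\in\X'(\bar V)$ have closed point $x'$, and let
$\gamma$ be an automorphism of its generic fibre. Choose a section $w$ of the
finite flat scheme $W_\xi$. The generic point $\gamma w$ extends to a section
$w'$. Write $w=(u,\alpha)$ and $w'=(u',\alpha')$, where $u,u'\in U(\bar V)$ and
$\alpha,\alpha'$ identify the image of $\xi$ in $\X$ with the images of $u,u'$.
The points $u$ and $u'$ agree generically, so they are equal. Then
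$\alpha^{-1}\alpha'$ extends $\gamma^{\pm1}$ over $\bar V$. It is trivial at the
closed point, where $w=w'$. It has finite order, because $\gamma$ does and the
diagonal is separated. By \ref{valuative} and \ref{elementary}(i) it is trivial,
so $\gamma=1$.
\end{proof}

\subsection{Fixed loci}

Let $\X$ have separated diagonal, and let $\ell$ be a prime invertible on $\X$.
Let $x$ be a closed point, which we represent over the algebraic closure $k$ of a
finite field. Suppose that $M\subset I_\X[\ell]$ is an open substack such that
$h:M\to\X$ is finite and $M_x$ has a single point $\gamma\in G_x(k)$. Put
$N=\dim_k\cO(M_x)$, and let $J$ be the Fitting ideal
$\mathrm{Fit}_{N-1}(h_*\cO_M)$. Near $x$ it defines the largest closed substack
over which $M$ is flat of rank $N$. Its zero locus lies in $h(M)$.

If $G_x$ is smooth then $N=1$, and $J$ is simply the ideal of the fixed locus of
$\gamma$. The Fitting ideal is needed because $G_x$ may not be reduced.

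\begin{proposition}\label{fixed}
The fibre $J\otimes k$ at $x$ has no nonzero $G_x$-invariant linear form.
\end{proposition}

\begin{proof}
Let $U\to\X$ be an affine smooth presentation and let $u\in U(k)$ lie over $x$.
Let $W$ be the $\ell$-fold fibre product of $U$ over $\X$. It is a separated
algebraic space, smooth over $U$ by the first projection. The group
$\Gamma=\ZZ/\ell$ permutes the factors cyclically, over $\X$. A point of $W$ is
an object $\xi$ of $\X$ together with points $u_i$ of $U$ and isomorphisms
$\alpha_i$ from $\xi$ to their images. It is fixed if and only if the $u_i$ are
equal and $\alpha_i=\alpha_0\beta^i$ for an automorphism $\beta$ with
$\beta^\ell=1$. Thus
\[
W^\Gamma=I_\X[\ell]\times_\X U .
\]
At such a point, $\Gamma$ acts through $\beta$ on the fibre of any sheaf pulled
back from $\X$.

Let $A$ and $B$ be the strict henselizations of $U$ at $u$ and of $W$ at
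$(u,\gamma)$. The action of $\Gamma$ is a $\ZZ/\ell$-grading of $B$, and ideals
coming from $\X$ are homogeneous. Let $\fa\subset B$ be generated by the
homogeneous elements of nonzero degree. Then
\[
R':=B/\fa=h_*\cO_M\otimes A .
\]

Let $\fm\subset\cO_\X$ be the ideal of the residual gerbe at $x$. The ring
$B/\fm B$ is regular. Choose a homogeneous regular system of parameters, and lift
the parameters of nonzero degree to homogeneous elements $z_1,\dots,z_c$ of $B$.
Put $R=B/(z_1,\dots,z_c)$. The ring $R/\fm R$ is concentrated in degree zero, so
$R/\fm R=R'/\fm R'$.

This ring is flat over $A/\fm A$, because coherent sheaves on the residual gerbe
are locally free. The Koszul complex of the $z_i$ on $B/\fm B$ is thus a bounded
resolution of a flat $A/\fm A$-module by flat modules. It stays exact after
tensoring with $k$. Hence the $z_i$ form a regular sequence in $B\otimes_Ak$, and
$R$ is flat over $A$.

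The surjection $R\to R'$ is bijective modulo the maximal ideal of $A$. Let
$\fj\subset A$ be a proper ideal. By Nakayama's lemma, $R'/\fj R'$ is flat over
$A/\fj$ if and only if it equals $R/\fj R$. In other words,
\begin{equation}\label{content}
JA\subset\fj\iff\fa R\subset\fj R .
\end{equation}

Let $J/J'$ be the largest quotient of $J/\fm J$ on which the inertia acts
trivially. The graded $R/\fm R$-module $JR/J'R$ is a quotient of
$(J/J')\otimes R$, whose fibre at the closed point lies in degree zero. So it is
generated in degree zero, and therefore concentrated in degree zero. A
homogeneous element of $R$ of nonzero degree lies in $JR$ by \eqref{content}, and
hence in $J'R$. Thus $\fa R\subset J'R$. By \eqref{content} again, $JA=J'A$, so
$J/J'=0$.
\end{proof}

\subsection{Proof of the descent theorem}

For a group scheme $G$ of finite type over an algebraically closed field, put
\[
\mu(G)=\bigl(\dim G,\ \mathrm{length}(G/G^0_\red)\bigr),
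\]
ordered lexicographically. A proper closed subgroup has strictly smaller $\mu$,
and passing to a quotient does not increase $\mu$.

Suppose that \ref{descent} is false. Then there are a stack $\X$ without small
$p$-torsion and a closed point $x$ at which $\X$ is not good. Choose them so that
$(\mu(G_x),\dim\X)$ is minimal, which is possible since $\dim\X\geq-\dim G_x$.
The point $x$ has characteristic $p$. By minimality, every nowhere dense closed
substack is good near $x$. Each of the following operations produces another
minimal counterexample:
\begin{enumerate}
\item[(1)] passing to a representable \'etale neighbourhood of $x$ of finite
type;
\item[(2)] passing to a suitable irreducible component, with its reduced
structure;
\item[(3)] passing to a blow-up $\tilde\X$ with nowhere dense centre $\Z$, and to
a suitable closed point over $x$.
\end{enumerate}
Indeed, none of them increases the invariant. For (2), use \ref{covers}(iv). For
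(3), suppose that $\tilde\X$ is good at all closed points over $x$. By properness
it is then good over a neighbourhood of $x$. So is $\Z$, and
$\tilde\X\sqcup\Z\to\X$ is a $!$-cover by \ref{covers}(iv), a contradiction.

\emph{Step 1: we may assume that the diagonal is separated.} Take $\X$ reduced.
The unit section of $I_\X$ is closed over a dense open substack $\X^\circ$. By
(1), (3) and \ref{flatten}, we may assume that the schematic closure $H$ of its
restriction to $\X^\circ$ is flat. Here we use that the inertia of a blow-up is
closed in the pullback of the inertia. By flatness and schematic density, $H$ is
a quasi-finite subgroup. By \ref{rigid}, $\X/\!\!/H$ is a counterexample. It has
the same dimension, so it is again minimal. Operations (1)--(3) preserve
separatedness of the diagonal.

\emph{Step 2: the generic stabilizer is finite.} Take $\X$ integral, and suppose
that the generic stabilizer has positive dimension. The inertia is flat over a
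dense open substack. As in Step 1, we may assume that the closure $H$ of this
part of the inertia is a flat subgroup. It has positive relative dimension. By
\ref{rigid}, $\X/\!\!/H$ is a counterexample with smaller $\mu$, which is absurd.

\emph{Step 3: choice of a centre.} Let $\Z$ be the closed set of points with
infinite stabilizer. It is nowhere dense by Step 2, and it contains $x$ by
\ref{finite}. Every component of $\Z$ through $x$ has characteristic $p$.
Otherwise we could specialize its generic point to $x$ along a trait of mixed
characteristic, and the closure of the generic stabilizer would contradict
\ref{trait}(iii). Shrinking $\X$, we may assume that $\Z$ lies in characteristic
$p$.

Choose a prime $\ell\neq p$ larger than the number of connected components of
every stabilizer, and invert it. Automorphisms of order $\ell$ then occur only
over $\Z$. By \ref{trait}(ii), $(G_x^0)_\red$ is a nonzero semi-abelian variety.
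So it contains an element $\gamma$ of order $\ell$, and $I_\X[\ell]\to\X$ is
quasi-finite at $\gamma$. Apply \ref{localize} to the quasi-finite locus of the
complement of the unit in $I_\X[\ell]$. The inertia of the resulting $\X'$ is open
in the pullback of $I_\X$ and contains $G_x^0$. After shrinking $\X'$ and
replacing $\X$ by it, we are therefore in the situation of \ref{fixed}, with
$h(M)\subset\Z$.

\emph{Step 4: conclusion.} Let $\tilde\X$ be the blow-up of the ideal $J$ of
\ref{fixed}. Let $P\to\tilde\X$ be the $\Gm$-torsor of trivializations of
$J\cO_{\tilde\X}$. A $k$-point of $P$ over $x$ gives a nonzero linear form on
$J\otimes k$ which is invariant under the stabilizer of that point. By
\ref{fixed}, this stabilizer is a proper subgroup of $G_x$. The stack $P$ is
representable over $\X$, so it has no small $p$-torsion. By minimality it is good
at all closed points over $x$, and hence at all points over $x$.

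Let $P^\circ$ be the largest good open substack of $P$. Its formation commutes
with \'etale base change. So its intersection with a geometric fibre of
$P\to\tilde\X$ is stable under all roots of unity of order prime to the
characteristic, and is therefore empty or the whole fibre. Thus $P^\circ$ is the
preimage of an open substack $\tilde\X^\circ$ containing the fibre over $x$. The
torsor is trivial away from $\Z$, and in particular over $\tilde\X[1/p]$. By
\ref{covers}(v), $\tilde\X^\circ$ is good. This contradicts (3) and proves
\ref{descent}.\qed

\section{The $6$ operations}

\subsection{Definition of $f_!$ and $f^!$}

We prove \ref{main}(i). The class $\mathcal E$ is stable under composition and
base change by \ref{elementary}(ii). It contains all diagonals, since these are
representable and locally of finite type. It remains to show that
$\mathcal E\subset E$, for then the formalism of \ref{HM} restricts to the one we
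want.

Let $f:\X\to\Y$ be in $\mathcal E$. By \ref{HM}(a) we may assume that $\Y$ is an
algebraic space. Then $\X$ has no small $p$-torsion. By \ref{descent} and
\ref{presentation}, a smooth presentation $g:U\to\X$ is a $!$-cover. Since
$fg\in E$, we get $f\in E$ from \ref{HM}(b).\qed

\begin{remark}
In the same situation, let $g_m:U_m\to\X$ be the \v Cech nerve. Descent gives
$M=\colim g_{m!}g_m^!M$, and hence
\[
f_!M=\colim_{[m]}\,(fg_m)_!\,g_m^!M .
\]
The right side involves only representable morphisms. So over an algebraic space
there is only one possible $f_!$ which preserves colimits and is compatible with
composition. In particular it agrees with the functor of \cite{LZ}, and hence
with that of \cite{LO}, whenever these are defined.
\end{remark}

\subsection{Base change and K\"unneth formula}

The following identities are part of any six-functor formalism.

\begin{corollary}
Let $f:\X\to\Y$ be in $\mathcal E$. Let $b:\Y'\to\Y$ be any morphism, and let
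$f'$ and $b'$ be the base changes. There are natural isomorphisms
\[
b^*f_!\simeq f'_!b'^*,\qquad f^!b_*\simeq b'_*f'^!,\qquad
f_!(M\otimes f^*N)\simeq f_!M\otimes N .
\]
For $f_i:\X_i\to\Y$ in $\mathcal E$ and $M_i\in\D(\X_i)$, there is a natural
isomorphism
\[
(f_1\times_\Y f_2)_!(M_1\boxtimes M_2)\simeq f_{1!}M_1\otimes f_{2!}M_2 .
\]
\end{corollary}

\subsection{Constructibility}

The next proposition contains \ref{main}(ii).

\begin{proposition}\label{constructible}
Let $f:\X\to\Y$ in $\mathcal E$ be of finite type, with $\Y$ quasi-compact. There
is an integer $c$ such that $f_!\D^{\leq0}\subset\D^{\leq c}$. If $\Lambda$ is
noetherian and $f$ is of finite presentation, then $f_!$ preserves $\D_c^-$.
\end{proposition}

\begin{proof}
By base change we may assume that $\Y$ is an affine scheme. By
\ref{elementary}(iii), $\X$ is affine over a stack $\X_0$ of finite type over
$\ZZ$ without small $p$-torsion.

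Every integral closed substack of $\X_0$ has a dense open substack with a
connective trace. If its generic characteristic is not $p$, invert $p$ and use
the trace of a smooth presentation. Otherwise it is generically a gerbe with
separated inertia. It is then covered, for the \'etale topology, by a stack $BH$
to which \ref{gerbe}(i) applies. So $\X_0$ has a finite stratification with a
connective trace on each stratum. Pulling back and using excision, we may assume
that $\X$ itself has a connective trace $(g,K)$, with $g$ of finite presentation.

The cone $C$ of $g_!K\to\Lambda$ lies in $\D^{\leq-1}$, and is constructible if
$\Lambda$ is noetherian. Let $M\in\D^{\leq0}(\X)$, and let $M_m$ be the fibre of
$M\to C^{\otimes m}\otimes M$. By \eqref{telescope} we have $M=\colim M_m$. The
cone of $f_!M_m\to f_!M_{m+1}$ is
\[
(fg)_!\bigl(K\otimes g^*(C^{\otimes m}\otimes M)\bigr).
\]
Here $fg$ is a morphism of finite type between affine schemes. So this complex
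lies in $\D^{\leq c-m}$ for a constant $c$. Under the additional hypotheses it is
constructible when $M$ is \cite[XVII, 5.3.6]{SGA4}. Each cohomology sheaf of
$f_!M$ is thus equal to that of $f_!M_m$ for large $m$, and both assertions
follow.
\end{proof}

\begin{example}
A stack with separated diagonal has no small $p$-torsion if its geometric
stabilizers have no element of order $p$. This applies to linearly reductive
stabilizers in characteristic $p$. For $g:\Spec k\to B\Gm$ over an algebraically
closed field of characteristic $p$ we have $g_!\Lambda=\Lambda[-1]$, whence
\[
R\Gamma_c(B\Gm,\Lambda)=\Lambda[1].
\]
This matches the congruence $1/(q-1)\equiv-1\pmod p$ for the mass of $B\Gm$ over
$\FF_q$. For an arbitrary group $G$ of finite type over $k$, the morphism
$BG\to\Spec k$ lies in $\mathcal E$ if and only if $G^0_\red$ is semi-abelian.
\end{example}

\begin{example}
Let $A$ be a semi-abelian scheme over a noetherian $\FF_p$-scheme $S$. The
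comparison of orders in the proof of \ref{specialization} shows that $BA\to S$
lies in $\mathcal E$ if and only if the function $r$ of \S\ref{semiab} is locally
constant. So the semi-abelian model of the Tate curve is allowed, and a
supersingular specialization of an ordinary elliptic curve is not.

Over $\ZZ_p$, neither $B\mu_p$ nor $B\Gm$ is allowed, because $\zeta_p$
specializes to $1$. The quotient of $\Spec\ZZ_p[u,v]/(uv-p)$ by $\Gm$, acting
with weights $(1,-1)$, is allowed.
\end{example}

\section{The obstruction to base change}

We finally prove \ref{main}(iii), in a form which uses very little of the
formalism. For $T\to\Y$ put $\X_T=\X\times_\Y T$.

\begin{theorem}\label{obstruction}
Suppose that $f:\X\to\Y$ is locally of finite type and is not in $\mathcal E$.
There is no family of triangulated functors $F_T:\D(\X_T)\to\D(T)$, indexed by
the affine schemes $T\to\Y$, which commute with direct sums and satisfy:
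\begin{enumerate}
\item[(a)] $b^*F_T\simeq F_{T'}b^*$ for every morphism $b:T'\to T$ over $\Y$;
\item[(b)] $F_T(g_!\Lambda)\simeq\Lambda$ for every section $g:T\to\X_T$.
\end{enumerate}
If $\Lambda$ is noetherian, there is also no family of triangulated functors
$F_T:\D_c^-(\X_T)\to\D^-(T)$ satisfying \textup{(a)} and \textup{(b)}.
\end{theorem}

\begin{proof}
By \ref{valuative} there are a valuation ring $V$ with algebraically closed
fraction field, a point $\xi\in\X(V)$, and a subgroup $\Gamma$ of order $p$ in
$\Aut_f(\xi)_1(V)$. Put $S=\Spec V$, with closed point $s$ and generic point
$\eta$.

We first construct a finite flat group. Choose an affine \'etale chart $Y$ of
$\Aut_f(\xi)$, with a rational point $y$ over the unit of the special fibre. As
$V$ is strictly henselian, each element of $\Gamma$ lifts uniquely to a section
of $Y$ through $y$. Let $G$ be the schematic image of $\Gamma\times S\to Y$. Its
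ring is a finitely generated local subalgebra of $V^\Gamma$. So $G$ is finite and
flat over $S$, with connected special fibre and generic fibre $\Gamma$. The
multiplication $G\times_SG\to\Aut_f(\xi)$ lifts uniquely to $Y$ through $y$, and
it lands in $G$ by schematic density. The same holds for inversion. Thus $G$ is a
group scheme with an unramified homomorphism to $\Aut_f(\xi)$.

This homomorphism defines a morphism $h:BG\to\X_S$ of finite presentation with
unramified relative inertia. So $h\in\mathcal E$. Suppose that a family $F_T$
exists, and put $\Phi_T=F_T\circ h_{T!}$ for $T\in\{S,s,\eta\}$. In the second
case of the theorem this makes sense by \ref{constructible}. These functors
commute with restriction to $s$ and to $\eta$. If $u:S\to BG$ is the canonical
section, then $\Phi_S(u_!\Lambda)\simeq\Lambda$ by (b).

Since $G_s$ is connected, the unit $\upsilon:\Lambda\to u_!\Lambda$ is an
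isomorphism over $s$. So
\[
\mathcal H^0\Phi_S(\upsilon):\mathcal H^0\Phi_S(\Lambda)\to\Lambda
\]
is bijective on the stalk at $s$. Its image therefore contains the global section
$1$, and it is also surjective at $\eta$.

Over $\eta$ we have a triangulated functor $\Phi=\Phi_\eta$ on complexes of
$\Lambda[\Gamma]$-modules, with $\Phi(\Lambda[\Gamma])\simeq\Lambda$. The map
$\upsilon:\Lambda\to\Lambda[\Gamma]$ sends $1$ to the norm element
$\nu=\sum_{\gamma\in\Gamma}\gamma$. We have just seen that $H^0\Phi(\upsilon)$ is
surjective.

The complex $\Phi(\Lambda)$ is bounded above. In the second case this holds by
hypothesis. In the first case it follows by writing $\Lambda$ as the homotopy
colimit of the stupid truncations of a free resolution. Let
$\epsilon:\Lambda[\Gamma]\to\Lambda$ be the augmentation and $\mathfrak i$ its
kernel. As $\Gamma$ is cyclic, there are exact sequences
\[
0\to\Lambda\xrightarrow{\upsilon}\Lambda[\Gamma]\to\mathfrak i\to0,\qquad
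0\to\mathfrak i\to\Lambda[\Gamma]\xrightarrow{\epsilon}\Lambda\to0 .
\]
They give
\[
H^1\Phi(\mathfrak i)\simeq H^2\Phi(\Lambda)\simeq H^3\Phi(\mathfrak i)\simeq
H^4\Phi(\Lambda)\simeq\cdots ,
\]
so all these groups vanish. Hence $H^0\Phi(\epsilon)$ is surjective.

Consequently $\nu=\upsilon\epsilon$ acts surjectively on
$H^0\Phi(\Lambda[\Gamma])\simeq\Lambda$. But $\nu^2=p\nu$, so $\nu$ is nilpotent,
and $\Lambda\neq0$. This is a contradiction.
\end{proof}

In particular, a morphism of stacks which is locally of finite type lies in the
class $E$ of \ref{HM} if and only if it lies in $\mathcal E$.

\end{document}
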